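\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{defin}[tm]{Definition}
\newtheorem{pp}[tm]{Proposition}
\newtheorem{question}[tm]{Question}

\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\genus}{genus}

\title{Uniform stability for polynomials of the form $a(x-\gamma)^d+b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial is stable if all its iterates are irreducible. Let $K$ be a number field and $d \geq 5$. We prove that, up to scaling, only finitely many unicritical polynomials of degree $d$ over $K$ have an irreducible second iterate and fail to be stable. In particular, the stability of such a polynomial is decided by its $N$-th iterate, where $N$ depends only on $d$ and $K$. When $d$ is large, one finite list of exceptions serves for all fields of degree less than $2^{d-4}/d^2$.\par
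We then turn to the family $x^d+c$. For every $d \geq 3$ we show that only finitely many of its irreducible members over $K$ are not stable. Over $\Q$ there are none if $d$ is odd, a power of $2$, or congruent to $4$ modulo $12$.
\end{abstract}

\maketitle

\section{Introduction}

Odoni's work \cite{Odoni} started the systematic study of the Galois groups of the iterates $f^n = f \circ \dots \circ f$ of a polynomial $f$ over a field $K$. The first thing one needs to know about these groups is whether they are transitive. We say that $f$ is \textit{stable} over $K$ if $f^n$ is irreducible over $K$ for all $n \geq 1$. The case that has received most attention is that of the \textit{unicritical} polynomials
\begin{equation}
f(x) = a(x-\gamma)^d + b, \qquad a,b,\gamma \in K, \quad a \neq 0.
\label{uni}
\end{equation}
For these, the usual approach to stability has three steps:
\begin{itemize}
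\item[(I)] [\textsc{Capelli's theorem}] If $f^{n-1}$ is irreducible and $f^n$ is not, then a certain element of the field generated by a root of $f^{n-1}$ is, up to sign, a $p$-th power for some prime $p \mid d$;
\item[(II)] [\textsc{Norms}] Taking the norm to $K$, one finds that $f^n(\gamma)/a$ is a $p$-th power;
\item[(III)] [\textsc{Contradiction}] One shows that this does not happen, by a local argument or by studying the rational points of a curve $ay^p = f^k(x)$.
\end{itemize}
The curve in step (III) changes with $f$. So, even when it bounds $n$ for each $f$, it gives no answer to the following uniformity problem (see \cite[\S 19]{survey} and \cite{IJOSS} for this circle of questions).

\begin{question}
Fix a number field $K$ and $d \geq 2$. Is there an integer $N$ such that a polynomial $f \in K[x]$ of degree $d$ is stable as soon as $f^N$ is irreducible?
\label{quest}
\end{question}

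Earlier work has concentrated on the polynomials $x^d+c$ over $\Q$. Danielson--Fein \cite{DF} related their stability to generalized Fermat equations. They deduced that for odd $d \geq 5$ only finitely many $c \in \Q$ give a polynomial that is irreducible but not stable, and they obtained further results under the $abc$-conjecture. For $1/c \in \Z$, Laishram--Sarma--Sharma \cite{LSS} proved that irreducibility implies stability for infinite families of degrees $d \geq 3$, and treated other degrees under an explicit form of $abc$. For $d=2$ and $1/c \in \Z$ there is a precise conjecture, with partial results, by DeMark--Hindes--Jones--Misplon--Stoll--Stoneman \cite{DHJMSS}. In the opposite direction, Illig--Jones--Orvis--Segawa--Spinale \cite{IJOSS} constructed infinite families of polynomials whose first reducible iterate is the second or the third.

\subsection{Summary of results}
We answer Question~\ref{quest} affirmatively for all unicritical polynomials of degree $d \geq 5$ over all number fields, and for the polynomials $x^d+c$ in every degree $d \geq 3$. The results are unconditional. We keep step (I) and change the other two as follows:
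\begin{itemize}
\item[(II)] We stop taking norms one floor above $K$. The condition obtained there is homogeneous, and it produces a rational point on a curve $X$ that depends only on $d$ and $p$. This curve has genus at least $2$ when $d \geq 5$.
\item[(III)] By Faltings' theorem the field generated by a root of $f$ then belongs to a finite list. This allows us to use the same curve again, one floor higher. The two points of $X$ determine $f$, up to scaling, to within finitely many possibilities. (A periodic critical point calls for a second curve, built out of $X$.)
\end{itemize}

\subsection*{Notation} Throughout, $K$ is a number field, $d \geq 3$ is an integer, $p$ is a prime dividing $d$, and $\zeta$ is a primitive $d$-th root of unity. We put $M_k = (d^k-1)/(d-1)$ and write $h$ for the absolute logarithmic height. Valuations at finite places of $K$ are normalized to have value group $\Z$. Two polynomials \textit{differ by a scaling} if they are $f(x)$ and $\lambda^{-1}f(\lambda x)$ with $\lambda \in K^\times$. This does not affect the irreducibility of any iterate.

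\bigskip

Our main result is the following.

\begin{tm} Let $K$ be a number field and $d \geq 5$. Up to scaling, there are only finitely many unicritical $f \in K[x]$ of degree $d$ such that $f^2$ is irreducible over $K$ and $f$ is not stable over $K$. In particular, there is $N = N(d,K)$ such that every unicritical $f \in K[x]$ of degree $d$ with $f^N$ irreducible is stable.
\label{main}
\end{tm}

For large $d$ the result is also uniform in the field.

\begin{tm} Let $d \geq 5$ and $\delta \geq 1$ satisfy $d^2\delta < 2^{d-4}$. There is a finite set $\mathcal{E} \subset \bar{\Q}[x]$ such that, for every $K$ with $[K:\Q] \leq \delta$, each of the exceptional polynomials in Theorem~\ref{main} differs by a scaling from an element of $\mathcal{E}$.
\label{strong}
\end{tm}

The second iterate cannot in general be replaced by the first in Theorem~\ref{main} (see section~\ref{limits}). For the family $x^d+c$ it can, and we also reach the degrees $3$ and $4$.

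\begin{tm} Let $K$ be a number field and $d \geq 3$. There are only finitely many $c \in K$ such that $x^d+c$ is irreducible but not stable over $K$.
\label{monic}
\end{tm}

Finally, results obtained by the modular method allow us to show that over $\Q$ the exceptional set is often empty.

\begin{tm} Let $d \geq 3$ be odd, or a power of $2$, or congruent to $4$ modulo $12$. If $c \in \Q$ and $x^d+c$ is irreducible over $\Q$, then it is stable over $\Q$.
\label{rational}
\end{tm}

The reduction to Fermat-type equations behind Theorem~\ref{rational} is that of \cite{DF}, and when $d$ is prime to $6$ the theorem follows at once from it and \cite{DM, Poonen}. The use of norms is standard, see \cite{DF, HJM}. Passing from the linear factors of a binary form to a curve cut out by three-term relations is the descent of Darmon--Granville \cite{DG}. We also note that Zhang \cite{Zhang} recently proved uniform boundedness of the preperiodic points of $x^d+c$, for $d \geq 4$ and fixed $K$, by sending ratios of periodic points to twisted Fermat curves from a finite list independent of $c$. Our use of homogeneity is in the same spirit, although the problem and the curves are different.

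\subsection*{Organization} In section~\ref{powers} we normalize $f$ and carry out the descent by norms. In sections~\ref{curvesI} and \ref{curvesII} we construct the two curves and show that Faltings' theorem applies to them. In section~\ref{uniform} we prove Theorems~\ref{main} and \ref{strong} and discuss what the method does not give. Sections~\ref{monicI} and \ref{monicII} contain the proofs of Theorems~\ref{monic} and \ref{rational}.

\section{Relating reducible iterates to $p$-th powers}
\label{powers}

We will use Capelli's theorem \cite[VI, Theorem 9.1]{Lang}: if $F$ is a field and $\theta \in F^\times$, then $x^m-\theta$ is reducible over $F$ if and only if $\theta \in F^{\times \ell}$ for some prime $\ell \mid m$, or $4 \mid m$ and $\theta \in -4F^{\times 4}$.

\subsection{A normal form} Let $f$ be as in \eqref{uni}. We first dispose of the case where the critical point is fixed.

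\begin{lemma} If $b = \gamma$ and $f^2$ is irreducible, then $f$ is stable.
\label{fixed}
\end{lemma}
\begin{proof} We have $f^n(x+\gamma) = a^{M_n}(x^{d^n}-u_n)$ with $u_n = -\gamma a^{-M_n}$, and $\gamma \neq 0$. For $n \geq 2$ the quotient $u_n/u_2$ is a $d^2$-th power. Hence Capelli's conditions for $x^{d^n}-u_n$ are the same as those for $x^{d^2}-u_2$.
\end{proof}

Suppose now that $c = b-\gamma \neq 0$, and put
$$s = ac^{d-1}, \qquad \alpha = -\gamma/c, \qquad g(x) = sx^d+1.$$
Then $f(cx+\gamma) = cg(x)+\gamma$, and so
$$f^n(cx+\gamma) = c\,(g^n(x)-\alpha).$$
Moreover $c^{-1}f(cx) = s(x+\alpha)^d+1-\alpha$, so the pair $(s,\alpha)$ determines $f$ up to scaling. For $f = x^d+c$ the pair is $(c^{d-1},0)$.

\begin{defin} We say that $(s,\alpha) \in K^\times \times K$ has \textit{level} $n$ over $K$ if $n$ is the least positive integer such that $g^n(x)-\alpha$ is reducible over $K$.
\end{defin}

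We write $z_k = g^k(0)$ for the critical orbit, so that $z_1 = 1$ and $z_{k+1} = sz_k^d+1$.

\begin{lemma} For all $k \geq 2$ we have $h(s) \leq h(z_k)+\log 2$.
\label{height}
\end{lemma}
\begin{proof} At a finite place with $|s|>1$, the inequality $|z| \geq 1$ implies $|g(z)| \geq |s|$. At an infinite place with $|s| \geq 2$, it implies $|g(z)| \geq |s|-1 \geq |s|/2 \geq 1$. Since $z_1=1$, induction gives $|z_k| \geq |s|$ in the first case and $|z_k| \geq |s|/2$ in the second. Now sum over all places.
\end{proof}

\subsection{Descending by norms} Suppose that $(s,\alpha)$ has level $n \geq 2$ over $K$. Choose $\beta_0 = \alpha, \beta_1, \dots, \beta_{n-1}$ with $g(\beta_k) = \beta_{k-1}$ and put $K_k = K(\beta_k)$. Since $[K_{n-1}:K] = d^{n-1}$, every step $K_k/K_{k-1}$ has degree $d$, and the minimal polynomial of $\beta_k$ over $K_{k-1}$ is $(g(x)-\beta_{k-1})/s$.

\begin{pp} There is a prime $p \mid d$ such that
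$$\frac{z_{n-k}-\beta_k}{s} \in \pm K_k^{\times p} \qquad \mbox{for all } 0 \leq k \leq n-1.$$
For $k \leq n-2$ the sign can be taken to be $+$.
\label{norms}
\end{pp}
\begin{proof} Put $\theta = (\beta_{n-1}-1)/s$, which is non-zero because $\beta_{n-1} \notin K$. If $x^d-\theta$ were irreducible over $K_{n-1}$, then $g^n-\alpha$ would have a root of degree $d^n$ over $K$. Hence it is reducible, and by Capelli's theorem $\theta \in \pm K_{n-1}^{\times p}$ for some $p \mid d$. This is the case $k=n-1$. For $z \in K$ and $k \geq 1$ we have
$$\Norm_{K_k/K_{k-1}}\Big(\frac{z-\beta_k}{s}\Big) = s^{-d} \cdot \frac{g(z)-\beta_{k-1}}{s}.$$
As $s^d$ and $\Norm_{K_k/K_{k-1}}(-1) = (-1)^d$ are $p$-th powers, the result follows by descending induction.
\end{proof}

Since $d$ has finitely many prime factors, in all the finiteness statements below we may treat one prime $p$ at a time.

\section{Constructing curves part I}
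\label{curvesI}

In this section and the next we assume $d \geq 5$ and we fix $p \mid d$.

\begin{defin} For a number field $F$, let $T(F)$ be the set of $t \in F$ such that $x^d-t$ is irreducible over $F$ and, for a root $\tau$ of this polynomial,
$$1-\tau \in F^\times \cdot F(\tau)^{\times p}.$$
\end{defin}

Our aim is to prove that $T(F)$ is finite. The linear factors of $x^d-y^d$ parametrize a line
$$\Lambda = \{(x-y : x-\zeta y : \dots : x-\zeta^{d-1}y)\} \subset \PP^{d-1},$$
on which we use the coordinate $\tau = y/x$. Let $C$ be the preimage of $\Lambda$ under the map that raises every coordinate to the $p$-th power. Any three of the linear factors satisfy a linear relation, and $C$ is given by the equations
$$(1-\zeta)\,y_i^p = (\zeta^i-\zeta)\,y_0^p + (1-\zeta^i)\,y_1^p, \qquad 2 \leq i \leq d-1.$$
The line $\Lambda$ meets the $d$ coordinate hyperplanes transversally at $d$ distinct points. Hence $C$ is a smooth complete intersection, and in particular it is geometrically connected. The map $\tau : C \to \PP^1$ has degree $p^{d-1}$. It has ramification index $p$ above each $d$-th root of unity and is unramified elsewhere. Thus
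\begin{equation}
2\genus(C)-2 = p^{d-1}(d-2-d/p).
\label{genusC}
\end{equation}

The cyclic shift $\sigma(y_0:\dots:y_{d-1}) = (y_1:\dots:y_{d-1}:y_0)$ preserves $C$ and satisfies $\tau \circ \sigma = \zeta\tau$. We define
$$X = C/\langle \sigma \rangle.$$
This is a smooth projective curve over $\Q(\zeta)$. The function $\tau^d$ descends to a map $\phi : X \to \PP^1$ that is unramified outside $0,1,\infty$.

\subsection{The genus of $X$}

\begin{pp} The curve $X$ has genus at least $2$.
\label{genusX}
\end{pp}
\begin{proof} Let $1 \leq j \leq d-1$, $k = \gcd(j,d)$ and $r = d/k$. We claim that $\sigma^j$, or equivalently $\sigma^k$, has at most $p^k$ fixed points on $C$. At a fixed point we have $\tau = 0$ or $\tau = \infty$. After scaling so that $y_0=1$, we get $y_i^p = 1$ for all $i$ in the first case and $y_i^p = \zeta^i$ for all $i$ in the second. Being fixed means that $y_{i+k} = \lambda y_i$ for some $\lambda$ and all $i \in \Z/d\Z$. The point is therefore determined by $\lambda$ and $y_1,\dots,y_{k-1}$. Furthermore $\lambda^r=1$, and $\lambda^p$ equals $1$ in the first case and $\zeta^k$ in the second. Now $\zeta^k$ is a primitive $r$-th root of unity. So if $p \mid r$ there are $p$ values of $\lambda$ in the first case and none in the second, and if $p \nmid r$ there is one in each. Thus there are at most $p$ values of $\lambda$ in all, and for each of them at most $p^{k-1}$ points. This proves the claim.

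By \eqref{genusC} and the Riemann--Hurwitz formula,
$$d\,(2\genus(X)-2) \geq p^{d-1}(d-2-d/p) - \sum_{j=1}^{d-1} p^{\gcd(j,d)}.$$
Since $d \geq 5$ and $p \mid d$ we have $d-2-d/p \geq 1$. It is thus enough to see that the sum is less than $p^{d-1}$, and for this it is enough that
$$\sum_{j=1}^{d-1} 2^{\gcd(j,d)-d+1} < 1.$$
The left side is $1/2$ for $d=5$ and $5/8$ for $d=6$. For $d \geq 7$ it is at most $(d-1)2^{1-\lceil d/2 \rceil} < 1$.
\end{proof}

\subsection{Finiteness of $T(F)$}

\begin{lemma} For each $t \in T(F)$ there is $Q \in X(F(\zeta))$ with $\phi(Q)=t$.
\label{lift}
\end{lemma}
\begin{proof} Write $1-\tau = \lambda\, q(\tau)^p$ with $\tau^d=t$, $\lambda \in F^\times$ and $q \in F[x]$. Since $x^d-t$ is irreducible over $F$, we also have $1-\zeta^i\tau = \lambda\, q(\zeta^i\tau)^p$ for every $i$. Hence
$$P = (q(\tau) : q(\zeta\tau) : \dots : q(\zeta^{d-1}\tau))$$
is a point of $C$ above $\tau$. An automorphism of $\bar{\Q}$ over $F(\zeta)$ sends $\tau$ to some $\zeta^j\tau$, and then it sends $P$ to $\sigma^j P$. We take for $Q$ the image of $P$ in $X$.
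\end{proof}

\begin{pp} The set $T(F)$ is finite for every number field $F$. Moreover, if $dD < 2^{d-4}$ then the union of the sets $T(F)$ over all $F$ with $[F:\Q] \leq D$ is finite.
\label{finiteT}
\end{pp}
\begin{proof} The first statement follows from Proposition~\ref{genusX}, Lemma~\ref{lift} and Faltings' theorem \cite{Faltings} that a curve of genus at least $2$ has finitely many points over any number field.

For the second we use two known results. By Lazarsfeld \cite[Exercise 4.12]{Laz}, a smooth complete intersection curve of type $2 \leq a_1 \leq \dots \leq a_m$ in $\PP^{m+1}$ has gonality at least $(a_1-1)a_2 \cdots a_m$. By Frey \cite{Frey}, a curve over a number field that has a rational point and infinitely many points of degree at most $D$ has gonality at most $2D$. The first result shows that $C$ has gonality at least $(p-1)p^{d-3}$, so $X$ has gonality at least $2^{d-3}/d > 2D$. The image of $(1:\dots:1)$ is a $\Q(\zeta)$-rational point of $X$. Hence $X$ has finitely many points of degree at most $D$ over $\Q(\zeta)$, and we conclude by Lemma~\ref{lift}.
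\end{proof}

\section{Constructing curves part II}
\label{curvesII}

When the critical point is periodic, Proposition~\ref{finiteT} may tell us nothing about the field $K_1$. In that case we will need the following variant, where the field is allowed to move.

\begin{pp} There are only finitely many $\beta \in \bar{\Q}$ such that $\beta^d \in K$, $[K(\beta):K] = d$ and $1-\beta \in T(K(\beta))$.
\label{moving}
\end{pp}

Put $\pi = 1-\phi : X \to \PP^1$, which is again unramified outside $0,1,\infty$. Consider the curve
$$\{(u,Q_0,\dots,Q_{d-1}) \in \mathbb{A}^1 \times X^d \; : \; u^d \neq 0,1, \ \ \pi(Q_i) = \zeta^i u \mbox{ for all } i\}.$$
It is a finite \'etale cover, possibly disconnected, of the $u$-line with $0$ and the $d$-th roots of unity removed. Let $Y$ be its smooth compactification. The map
$$\rho(u,Q_0,\dots,Q_{d-1}) = (\zeta u, Q_1,\dots,Q_{d-1},Q_0)$$
is an automorphism of $Y$ of order $d$, and we put $Z = Y/\langle\rho\rangle$. The function $u^d$ descends to a map $w : Z \to \PP^1$ that is unramified outside $0,1,\infty$. All of this is defined over $\Q(\zeta)$.

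\begin{lemma} Every geometric component of $Z$ has genus at least $2$.
\label{genusZ}
\end{lemma}
\begin{proof} For a non-constant function $\psi$ on a connected smooth projective curve $W$ over $\bar{\Q}$, write $\nu_e(\psi) = \#\psi^{-1}(e)/\deg\psi$. This number does not increase when $\psi$ is pulled back to a cover of $W$. If $\psi$ is unramified outside $0,1,\infty$, then
\begin{equation}
2\genus(W)-2 = \big(1-\nu_0(\psi)-\nu_1(\psi)-\nu_\infty(\psi)\big)\deg\psi.
\label{belyi}
\end{equation}

A component of $Z$ has the form $Z' = Y'/H$, where $Y'$ is a component of $Y$ and $H$ is its stabilizer in $\langle\rho\rangle$. We restrict $u$ to $Y'$ and $w$ to $Z'$. The group $H$ acts faithfully on the function $u$, so $|H|\deg w = d \deg u$ and $\deg w \geq \deg u$. For each $i$ the function $\zeta^i u$ is the pullback of $\pi$ by $Q_i : Y' \to X$. Hence for $e = 0,\infty$ we have
$$\nu_e(w) \leq \nu_e(u) \leq \nu_e(\pi).$$
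Moreover, $H$ acts freely on the points of $Y'$ where $u^d=1$, and therefore
$$\nu_1(w) = \frac{1}{d}\sum_{i=0}^{d-1}\nu_1(\zeta^i u) \leq \nu_1(\pi).$$
By Proposition~\ref{genusX} the right side of \eqref{belyi} is positive for $\psi=\pi$. Thus it is also positive for $\psi = w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{moving}] Let $\beta$ be as in the statement and put $K' = K(\zeta)$. Note that $\beta^d \neq 0,1$. Each $\zeta^i\beta$ is conjugate to $\beta$ over $K$, so $1-\zeta^i\beta \in T(K(\zeta^i\beta))$. By Lemma~\ref{lift} there is $Q_i \in X(K'(\beta))$ with $\pi(Q_i) = \zeta^i\beta$.

For $\kappa \in \Gal(K'(\beta)/K')$ write $\kappa\beta = \zeta^{j(\kappa)}\beta$. This embeds the Galois group in $\Z/d\Z$. We keep one point $Q_i$ for each coset of its image and redefine the others by $Q_{i+j(\kappa)} = \kappa Q_i$. Then $\kappa$ acts on the point $(\beta,Q_0,\dots,Q_{d-1})$ of $Y$ as $\rho^{j(\kappa)}$ does. So the image of this point in $Z$ is $K'$-rational, and $w$ takes the value $\beta^d$ there. By Lemma~\ref{genusZ} and Faltings' theorem the set $Z(K')$ is finite.
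\end{proof}

\section{Uniform stability}
\label{uniform}

\subsection{Proof of Theorem~\ref{main}} By Lemma~\ref{fixed} and the normal form, we have to show that only finitely many pairs $(s,\alpha)$ have some level $n \geq 3$ over $K$. We may then take for $N$ the largest of $2$ and the levels that occur. In this proof, \textit{a finite set} means one that depends only on $K$, $d$ and $p$.

Let $(s,\alpha)$ have level $n \geq 3$, let $p$ be given by Proposition~\ref{norms}, and put $z = z_{n-1}$. Note that $z-1 = sz_{n-2}^d$. We apply Proposition~\ref{norms} with $k=1$ and $k=2$.
\begin{itemize}
\item[(a)] If $z \neq 0$, then $\tau_1 = \beta_1/z$ generates $K_1$ over $K$ and $1-\tau_1 \in K^\times K_1^{\times p}$. Hence $\tau_1^d \in T(K)$.
\item[(b)] If $z \neq 1$, then $\tau_2 = \beta_2/z_{n-2}$ generates $K_2$ over $K_1$ and $1-\tau_2 \in K^\times K_2^{\times p}$. Hence
$$\tau_2^d = \frac{\beta_1-1}{z-1} \in T(K_1).$$
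\end{itemize}

We claim that $(z,\beta_1)$ lies in a finite set. If $z=0$, then (b) says that $1-\beta_1 \in T(K(\beta_1))$, and the claim follows from Proposition~\ref{moving}. Suppose $z \neq 0$. By (a) and Proposition~\ref{finiteT}, $\tau_1$ lies in a finite set, and therefore so does the field $K_1 = K(\tau_1)$. If $z \neq 1$, then (b) and Proposition~\ref{finiteT}, applied to these finitely many fields, show that
$$\frac{\tau_1 z-1}{z-1}$$
lies in a finite set. As $\tau_1 \neq 1$, this is an injective function of $z$. Thus $z$ lies in a finite set in any case, and so does $\beta_1 = \tau_1 z$. This proves the claim.

Since $n-1 \geq 2$, Lemma~\ref{height} now bounds $h(s)$ independently of $n$. By Northcott's theorem $s$ lies in a finite set, and so does $\alpha = s\beta_1^d+1$. \qed

\subsection{Proof of Theorem~\ref{strong}} We repeat the previous proof, letting $K$ run over the fields of degree at most $\delta$. Both $K$ and $K_1$ have degree at most $D = d\delta$, and $dD < 2^{d-4}$. By Proposition~\ref{finiteT}, the sets $T(K)$ and $T(K_1)$ are contained in one finite set depending only on $d$, $p$ and $\delta$. Hence (a) and (b) confine $(z,\beta_1)$ to a finite set that is independent of $K$ (when $z=0$ this now follows directly from (b)). Then $s$ has bounded height and degree, so there are finitely many pairs $(s,\alpha)$. We take for $\mathcal{E}$ the set of the corresponding polynomials $s(x+\alpha)^d+1-\alpha$. \qed

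\subsection{Limitations of the method}
\label{limits}

The hypothesis on $f^2$ in Theorem~\ref{main} is needed in general. For example, let $d \equiv 2 \pmod 4$ and let $k$ be odd. By Capelli's theorem $f = (x-4k^4)^d+4k^4$ is irreducible over $\Q$, while $f^2 = (x-4k^4)^{d^2}+4k^4$ is not (compare \cite{IJOSS}). These polynomials fall into infinitely many classes under scaling.

Our bound $N(d,K)$ is not effective, because we use Faltings' theorem. Also, for $d \leq 4$ the curve $X$ has genus $0$, and we prove nothing about general unicritical polynomials of these degrees. For $x^3+c$ and $x^4+c$ we will compensate by using ramification. The quadratic case of Question~\ref{quest}, and the case of polynomials with several critical points, are not settled here.

\section{The polynomials $x^d+c$, Part I}
\label{monicI}

In this section we prove Theorem~\ref{monic}. Here and in the next section we suppose that $x^d+c$ is irreducible but not stable over $K$. Thus $\alpha=0$, $s=c^{d-1}$, and $(s,0)$ has some level $n \geq 2$. We let $p$ be given by Proposition~\ref{norms}. The case $k=0$ of that proposition reads
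\begin{equation}
z_n/s \in K^{\times p}.
\label{bottom}
\end{equation}
In particular $z_n \neq 0$. Also $z_k \neq 0$ for $1 \leq k < n$, because $g^k$ is irreducible.

\subsection{Local restrictions} Let $v$ be a finite place of $K$. An immediate induction shows that
\begin{equation}
v(z_k) = M_{k-1}\,v(s) \quad \mbox{for all } k \geq 1, \quad \mbox{if } v(s)<0.
\label{poles}
\end{equation}

\begin{lemma} If $k \mid n$ and $v(z_k)>0$, then $p \mid v(z_k)$.
\label{rigid}
\end{lemma}
\begin{proof} By \eqref{poles} we have $v(s) \geq 0$. If $v(s)>0$ then $z_k \equiv 1$ at $v$, so in fact $v(s)=0$. We can write $g^k(x) = z_k + x^d q(x)$, where $q$ has $v$-integral coefficients. By induction on $j$ this gives $v(z_{jk}) = v(z_k)$ for all $j \geq 1$. Hence $v(z_k) = v(z_n)$, which is divisible by $p$ by \eqref{bottom}.
\end{proof}

The next lemma uses the top of the tower, and it gives much more than \eqref{bottom} does.

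\begin{lemma} Write $d = p^e d'$ with $p \nmid d'$. If $v \nmid p$ and $v(s)>0$, then $p^{(n-1)e+1}$ divides $v(s)$.
\label{ramified}
\end{lemma}
\begin{proof} Extend $v$ to $\bar{K}_v$. For a finite extension $F$ of $K_v$, let $\Gamma(F) \subset \Q$ be the $\Z_{(p)}$-module generated by $v(F^\times)$. We first note that every $\eta \in F^\times$ has a $d$-th root $\xi$ with
$$\Gamma(F(\xi)) = \Gamma(F) + \Z_{(p)}\, v(\xi).$$
Indeed, $x^{d'}-\eta$ has an irreducible factor of degree prime to $p$, and adjoining a root $\eta'$ of that factor does not change $\Gamma$. Let $\xi$ be a $p^e$-th root of $\eta'$. Since $v \nmid p$, units are $p^e$-th powers in the maximal unramified extension of $F(\eta')$. So adjoining $\xi$ enlarges the value group only by $v(\xi)$.

Using this observation we choose successively $\beta'_0 = 0, \beta'_1,\dots,\beta'_{n-1} \in \bar{K}_v$ with $(\beta'_k)^d = (\beta'_{k-1}-1)/s$. Put $V = v(s)$. By induction $v(\beta'_k) = -VM_k/d^k$ for $k \geq 1$. Hence the field $L = K_v(\beta'_{n-1})$ satisfies
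$$\Gamma(L) \subset \Z_{(p)} + \Z_{(p)}\,V/d^{n-1}.$$
As $g^{n-1}$ is irreducible over $K$, there is a $K$-embedding $K_{n-1} \to L$ sending $\beta_{n-1}$ to $\beta'_{n-1}$. By Proposition~\ref{norms} with $k=n-1$ we get
$$-M_n V/d^{n-1} = v\big((1-\beta'_{n-1})/s\big) \in p\,\Gamma(L).$$
Let $m = \ord_p(V/d^{n-1})$. Since $p \nmid M_n$, we have shown that $m \geq 1+\min(0,m)$. This forces $m \geq 1$.
\end{proof}

\subsection{Proof of Theorem~\ref{monic}} It is enough to show that $s = c^{d-1}$ lies in a finite set. Suppose first that $d \geq 5$. The levels $n \geq 3$ were dealt with in the proof of Theorem~\ref{main}. If $n=2$, then Proposition~\ref{norms} with $k=1$ gives $1-\beta_1 \in K^\times K_1^{\times p}$. So $-1/s = \beta_1^d$ belongs to the finite set $T(K)$.

For $d=3,4$ we use the theorem of Darmon--Granville \cite{DG}, in the form given in \cite{Darmon}.

\begin{tm} Let $S$ be a finite set of places of a number field $F$, let $e_1,\dots,e_r \in F$ be distinct, and let $m_0,\dots,m_r$ be positive integers with $\sum_{i=0}^r (1-1/m_i) > 2$. Only finitely many $t \in F \setminus \{e_1,\dots,e_r\}$ have the following property at every finite place $v \notin S$: if $v(t)<0$ then $m_0 \mid v(t)$, and if $v(t-e_i)>0$ then $m_i \mid v(t-e_i)$.
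\label{DG}
\end{tm}

We call $m_0$ the weight at $\infty$ and $m_i$ the weight at $e_i$. Let $(d,p) = (3,3)$ or $(4,2)$, so that $d = p^e$, and let $S$ be the set of places dividing $6$.

Suppose that $n$ is odd, and let $v \notin S$. If $v(z_n)>0$, then $p \mid v(z_n)$ by Lemma~\ref{rigid}. If $v(z_n)<0$, then $v(s)<0$ and \eqref{poles} shows that $d+1$ divides $v(z_n)$, because $d+1 \mid M_{n-1}$ when $n-1$ is even. If $v(z_n-1)>0$, then $v(s) \geq 0$ by \eqref{poles}, and $v(z_n-1) = v(s)+d\,v(z_{n-1})$ is divisible by $d$ by Lemma~\ref{ramified}. So Theorem~\ref{DG} applies to $t=z_n$, with weights at $0,1,\infty$ equal to $(3,3,4)$ or $(2,4,5)$. Thus $z_n$ lies in a finite set that does not depend on $n$, and by Lemma~\ref{height} so does $s$.

Suppose that $n$ is even, and let $v \notin S$. If $v(c)>0$, then $pd \mid v(c)$ by Lemma~\ref{ramified}. If $v(1+c^{d-1})>0$, then $p \mid v(1+c^{d-1})$ by Lemma~\ref{rigid} with $k=2$. Both properties persist over the splitting field $F$ of $x^{d-1}+1$ over $K$, and the roots of this polynomial are distinct modulo every place not dividing $6$. So Theorem~\ref{DG} applies over $F$ to $t=c$, with weight $1$ at $\infty$, weight $pd$ at $0$, and weight $p$ at each of the $d-1$ roots. Indeed, the sum in its hypothesis is $20/9$ for $d=3$ and $19/8$ for $d=4$. Thus $c$ lies in a finite set. \qed

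\section{The polynomials $x^d+c$, Part II}
\label{monicII}

In this section $K=\Q$ and we prove Theorem~\ref{rational}. We need the following results, in which a \textit{solution} means one in non-zero coprime integers.
\begin{itemize}
\item[(F1)] For $m \geq 4$ the equations $x^m+y^m=z^2$ and $x^m+y^m=z^3$ have no solutions (Darmon--Merel \cite{DM}, Poonen \cite{Poonen}).
\item[(F2)] The equation $x^3+y^3=z^4$ has no solutions (Bruin \cite{Bruin1}).
\item[(F3)] If $\ell \geq 5$ is prime and $x^2-y^4=z^\ell$ has a solution, then $\ell=5$ and $z \in \{-2,3\}$ (Bennett--Skinner \cite{BS}, Bruin \cite{Bruin2}; this is signature $(2,n,4)$ in \cite{BCDY}).
\end{itemize}
We also use two classical facts: the only affine rational point of $y^2=x^3-1$ is $(1,0)$, and those of $y^2=x^3+1$ have $x \in \{-1,0,2\}$.

\subsection{A Fermat-type equation} Write $c = A/B$ in lowest terms with $B>0$, and put $m_k = d^{k-1}-1$. Then $z_k = N_k/B^{m_k}$, where $N_1=1$ and
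\begin{equation}
N_k = A^{d-1}N_{k-1}^d + B^{m_k} \qquad (k \geq 2).
\label{recursion}
\end{equation}
By induction $N_k$ is prime to $AB$. For $2 \leq k \leq n$ the three terms of \eqref{recursion} are therefore non-zero and pairwise coprime. From \eqref{bottom} and $p \nmid d-1$ we see that $|A|$ and $|N_n|$ are $p$-th powers. If $n$ is even, then $|N_2| = |A^{d-1}+B^{d-1}|$ is also a $p$-th power, by Lemma~\ref{rigid}. We write $m = m_n$.

\subsection{Eliminating odd $p$} If $p$ is odd, \eqref{recursion} with $k=n$ gives a solution of
$$x^p+y^p = B^m.$$
This case does not arise if $d$ is a power of $2$. If $d \equiv 4 \pmod{12}$, then $p \geq 5$ and $3 \mid m$, contradicting (F1).

Suppose that $d$ is odd. Then $m$ is even, so $p=3$ by (F1). If $n$ is odd then $4 \mid m$, contradicting (F2). If $n$ is even, then in $N_2 = A^{d-1}+B^{d-1}$ the three terms are a cube, a sixth power and a square, respectively. This gives a rational point of $y^2=x^3-1$ with $y \neq 0$, which is impossible.

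\subsection{Eliminating $p=2$} Now $4 \mid d$, and $d-1$ and $m$ are odd.

Suppose that $n$ is odd. By \eqref{bottom}, $N_n$ and $A$ have the same sign $\epsilon$. Since $|A|$ is a square, Lemma~\ref{ramified} shows that it is a fourth power or four times a fourth power. Multiplying \eqref{recursion} by $\epsilon$ we obtain
$$x^2-y^4 = (\epsilon B)^m \qquad \mbox{or} \qquad x^2-4y^4 = (\epsilon B)^m,$$
with the three terms non-zero and pairwise coprime. The exponent $m$ is divisible by the coprime odd numbers $d-1$ and $d+1$, so it has a prime factor $\ell \geq 5$ with $\ell<m$. As $-2$ and $3$ are not perfect powers, the first equation contradicts (F3). In the second, $B$ is odd and the factors $x \pm 2y^2$ are coprime. They are therefore $m$-th powers, and their difference is $(2y)^2$. This contradicts (F1).

Suppose that $n$ is even. Then $A^{d-1}+B^{d-1}$ is a square up to sign, and the sign can be absorbed in $A$ and $B$. By (F1) we must have $d=4$. Since $|A|$ is a square, $1+(B/A)^3$ is a non-zero square up to sign. From the rational points of $y^2=x^3 \pm 1$ we conclude that $B/A=2$, that is, $s=1/8$.

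It remains to exclude this value. Modulo $3$ we have $g(x) \equiv 1-x^4$, so $z_{n-1} \equiv 1 \pmod 3$. The minimal polynomial of $\beta_1$ is
$$x^4+8 \equiv (x-1)(x+1)(x^2+1) \pmod 3.$$
Hence $K_1$ has a prime with residue field $\F_9$ at which $\beta_1$ reduces to a square root $i$ of $-1$. By Proposition~\ref{norms} with $k=1$, one of $\pm(1-i)$ is a square in $\F_9$. But both have order $8$, because $(1-i)^2=i$. This contradiction ends the proof of Theorem~\ref{rational}. \qed

\end{document}
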